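\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\ind}[1]{\mathbb{I}_{\{#1\}}}
\newcommand{\n}{\boldsymbol{n}}
\newcommand{\m}{\boldsymbol{m}}
\newcommand{\e}{\boldsymbol{e}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\sth}{^{(\sigma)}}
\newcommand{\tq}{\tilde{q}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\cB}{\mathcal{B}}\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}\newcommand{\cN}{\mathcal{N}}
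\newcommand{\cO}{\mathcal{O}}\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}\newcommand{\cT}{\mathcal{T}}
\newcommand{\bc}{\mathsf{b}}

\title{Error bounds and divergence for the strong-selection\\ expansion of sampling probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sampling probability of a multi-allele Wright--Fisher diffusion has no known closed form when mutation is parent dependent. Favero and Jenkins characterised the coefficients of its expansion in inverse powers of the selective advantage $\sigma$ of one allele, taking the existence of the expansion as given and the other alleles as equally fit. For every irreducible mutation matrix and all values of the other selection parameters, we prove that the expansion exists and that the remainder after $K$ terms is at most $K!\,\sigma^{-K}$ times a polynomial in $K$, uniformly in $K$ and $\sigma$. Keeping about $\sigma$ terms therefore gives an error of at most $e^{-\sigma}$ times a power of $\sigma$. We then derive an asymptotic formula for the coefficients of large order. Finally, we show that the expansion converges for every sample if and only if mutation is parent independent and the scaled mutation rate towards the fit allele is an integer. In every other model the remainder bound is optimal up to its polynomial factor.
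\end{abstract}

\section{Introduction}

Likelihood-based inference in population genetics rests on the \emph{sampling probability}, the chance that individuals drawn from a population at equilibrium carry a prescribed list of alleles. When the population follows a \emph{Wright--Fisher (WF) diffusion}, this probability is a moment of the stationary distribution. That distribution is explicit under parent-independent mutation (PIM). For other mutation models one has to approximate.

The model considered here has $d\ge2$ alleles, a mutation rate $\theta>0$, an irreducible mutation probability matrix $P$, and real selection parameters $\sigma_1,\dots,\sigma_d$. We let $\sigma_1=\sigma\to\infty$ with everything else fixed, and call allele $1$ fit and the others unfit. A sample with $n_i$ copies of allele $i$ contains $u=n_2+\dots+n_d$ unfit alleles, and we study the expansion
\begin{equation}\label{eq:formal}
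q\sth(\n)\sim\frac{1}{\sigma^{u}}\sum_{k\ge0}\frac{\tq_k(\n)}{\sigma^k}
\end{equation}
of its sampling probability.

The main theorem of Favero and Jenkins \cite[Section 4.3]{FJ} determines all the coefficients $\tq_k(\n)$ recursively when $\sigma_2=\dots=\sigma_d=0$. It is proved by substituting \eqref{eq:formal} into the moment equations, so for parent-dependent mutation the existence of the expansion is an assumption, and no estimate of the error is obtained. The authors also ask whether the higher coefficients depend on $\sigma_2,\dots,\sigma_d$, and whether the series converges. These points matter in applications, since they decide how many terms should be used and what accuracy can be reached. We settle them for all irreducible $P$.

After a moment estimate in Section \ref{sect:diffusion}, we prove in Section \ref{sect:sampling} that the expansion exists for arbitrary $\sigma_2,\dots,\sigma_d$, with a remainder bounded by $CK^CK!\,\sigma^{-K}$ for all $K$ and $\sigma$ simultaneously (Theorem \ref{thm:expansion}). We also extend the recursion of \cite{FJ}. The parameters $\sigma_2,\dots,\sigma_d$ turn out to enter at every order $k\ge1$.

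Section \ref{sect:large} concerns the limit $k\to\infty$. Although the diffusion concentrates where the fit allele is fixed, the coefficients of large order are governed by the opposite face of the simplex, where it is absent. Theorem \ref{thm:large} expresses them as a Dirichlet average over that face. Typically they grow like $k!$ times a power of $k$, and parent-dependent mutation can add a fractional power of $\log k$ (Corollary \ref{cor:order}).

Section \ref{sect:convergence} answers the question of convergence (Theorem \ref{thm:dichotomy}). The series converge for all samples exactly when mutation is parent independent and the common value of $\theta P_{i1}$, $i\neq1$, is an integer. Otherwise some sample has coefficients as large as $k!\,k^{-C}$. Even in the convergent case the sum for $\n=\e_1$ is not the sampling probability. We do not determine the best exponent $C$ in the uniform remainder bound, and our constants depend on the sample.

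Besides \cite{FJ}, the closest works are those of Wakeley \cite{W} and Fan and Wakeley \cite{FW}, who treat two alleles through Kummer's function. For two alleles, and more generally under PIM, statements of our kind follow from Laplace's method applied to the explicit density. Our contribution is to the remaining models. Favero and Hult \cite{FH} study these in the different limit of large samples, and a series for the transition function under selection has recently been given in \cite{SJR}. The analogous question of convergence under strong recombination was studied by Jenkins and Song \cite{JS}, using the rationality of the sampling probability in the large parameter, which is not available here.

Several of our tools are classical. The expansion is generated by the usual iteration of correctors in singular perturbation theory. We estimate the iterates on shrinking discs, an idea of Ovsyannikov \cite{O}, and we pass from singularities to Taylor coefficients as in \cite{FO}. The P\'olya urn of Section \ref{sect:last} is the forward-time counterpart of the fast ancestral process of \cite{W,FJ}.

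\section{The diffusion and its stationary moments}\label{sect:diffusion}

The WF diffusion on $\{\x\in[0,1]^d:\sum_i x_i=1\}$ has generator $\cL\sth$ given by
\[
2\cL\sth=\sum_{i,j=1}^d x_i(\delta_{ij}-x_j)\frac{\partial^2}{\partial x_i\partial x_j}
+\sum_{i=1}^d\Big[\theta\Big(\sum_{j=1}^dP_{ji}x_j-x_i\Big)+x_i\Big(\sigma_i-\sum_{j=1}^d\sigma_jx_j\Big)\Big]\frac{\partial}{\partial x_i}.
\]
Since $P$ is irreducible, there is a unique stationary distribution $\pi$ \cite{S}, and $\pi(\cL\sth f)=0$ for every polynomial $f$. The sampling probability is $q\sth(\n)=\pi(\x^{\n})$, where $\x^{\n}=\prod_{i=1}^dx_i^{n_i}$. We write $\e_i$ for the unit vectors, $|\n|$ for the sum of the entries of $\n$, and $(z)_k=z(z+1)\cdots(z+k-1)$. The letter $C$ denotes positive constants that may change from line to line. They depend only on $\theta,P,\sigma_2,\dots,\sigma_d$ and on the sample or test function.

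From now on the indices $i$ and $l$ range over the unfit alleles $2,\dots,d$. We describe the population by the total unfit frequency $y=1-x_1$ and the proportions $w_i=x_i/y$, which lie in the simplex $\Sigma=\{w\ge0:\sum_iw_i=1\}$. Put
\[
a_i=\theta P_{1i},\quad a=\sum_ia_i,\quad \beta_i=\theta P_{i1},\quad \beta_*=\min_i\beta_i,\quad
\beta(w)=\sum_i\beta_iw_i,\quad s(w)=\sum_i\sigma_iw_i .
\]
Irreducibility gives $a>0$ and $\max_i\beta_i>0$, but individual $a_i$ and $\beta_i$ may vanish. Let $W$ have the Dirichlet distribution on $\Sigma$ with parameters $(a_i)$, where $W_i=0$ if $a_i=0$.

The letter $\m$ always denotes a configuration with $m_1=0$. If $|\m|=N$, then $\x^{\m}=y^Nw^{\m}$ and
\begin{align}
2\cL\sth\x^{\m}={}&\sum_im_i(m_i-1+a_i)\x^{\m-\e_i}+\sum_{i,l}m_i(\theta P_{li}-a_i)\x^{\m-\e_i+\e_l}\notag\\
&-\Big[N(N-1+\theta+\sigma)-\sum_im_i\sigma_i\Big]\x^{\m}+N\sum_l(\sigma-\sigma_l)\x^{\m+\e_l}.\label{eq:monomial}
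\end{align}
Comparing on these monomials shows that $2\cL\sth=\cL_0-\sigma\cN$, where
\begin{equation}\label{eq:split}
\cN=yx_1\partial_y,\qquad
\cL_0=yx_1\partial_y^2+(ax_1-\beta y+syx_1)\partial_y+\cK,\qquad \cK=\frac{x_1}{y}A+B .
\end{equation}
Here $A$ and $B$ act on functions on $\Sigma$. With $\partial_i=\partial/\partial w_i$, they are
\begin{align*}
A&=\sum_{i,l}w_i(\delta_{il}-w_l)\partial_i\partial_l+\sum_i(a_i-aw_i)\partial_i,\\
B&=\sum_{i,l}w_i(\delta_{il}-w_l)\partial_i\partial_l+\sum_i\Big[\theta\sum_lP_{li}w_l+(\sigma_i-s+\beta-\theta)w_i\Big]\partial_i .
\end{align*}

\begin{lemma}\label{lem:moments}
For all $N\ge0$ and $\sigma\ge1$, we have $\pi(y^N)\le C(N+1)^CN!\,\sigma^{-N}$.
\end{lemma}

\begin{proof}
Let $s^*=\max_i|\sigma_i|$. Since $N!\,\sigma^{-N}\ge e^{-\sigma}$, we may assume $\sigma\ge2s^*+1$, and also $N\ge1$. Put $c_N=(a)_N(\sigma-s^*)^{-N}$. Stationarity applied to $y^N$ gives
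\[
\pi\big((\sigma-s)y^Nx_1\big)+\pi(\beta y^N)=(N-1+a)\,\pi(y^{N-1}x_1).
\]
By induction, $\pi(y^Nx_1)\le c_N$ and $\pi(\beta y^N)\le\sigma c_N$. Thus $\pi(y^Nw_i)\le C\sigma c_N$ whenever $\beta_i>0$.

Next, $[N(N-1+a)+A]w_i\ge0$, so \eqref{eq:split} gives
$2\cL\sth(y^Nw_i)\ge\theta P_{li}y^Nw_l-CNy^N(w_i+\sigma x_1)$. If $P_{li}>0$, it follows that
\[
\pi(y^Nw_l)\le CN[\pi(y^Nw_i)+\sigma c_N].
\]
Every unfit allele leads to allele $1$ in fewer than $d$ mutations. Summing over $l$ therefore yields $\pi(y^N)\le CN^d\sigma c_N$, and so
\[
\pi(y^N)=\pi(y^Nx_1)+\pi(y^{N+1})\le CN^{d+1}c_N .
\]
For $N\le\sigma$ we have $(\sigma-s^*)^{-N}\le C\sigma^{-N}$, which proves the claim. For $N\ge\lfloor\sigma\rfloor$, the moment $\pi(y^N)$ decreases in $N$ while $N!\,\sigma^{-N}$ increases.
\end{proof}

\section{Sampling probabilities}\label{sect:sampling}

In this section we establish the expansion, with an error bound that is uniform in the number of terms. Coefficients with a negative order, or a negative entry in their argument, are zero.

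\begin{theorem}\label{thm:expansion}
Let $P$ be irreducible and $\sigma_2,\dots,\sigma_d\in\mathbb{R}$. There are numbers $\tq_k(\n)$ with the following properties.

\textbf{(a) Remainder.} For every $\n$ there is a constant $C$ such that, for all $K\ge1$ and $\sigma\ge1$,
\begin{equation}\label{eq:remainder}
\Big|\sigma^{u}q\sth(\n)-\sum_{k=0}^{K-1}\frac{\tq_k(\n)}{\sigma^k}\Big|\le CK^C\frac{K!}{\sigma^K},\qquad u=|\n|-n_1 .
\end{equation}
For $K=\lfloor\sigma\rfloor$ the right-hand side is $\cO(\sigma^{C+1/2}e^{-\sigma})$.

\textbf{(b) Recursion.} The coefficients are determined by $\tq_k(\boldsymbol0)=\ind{k=0}$, by
$\tq_k(\n+\e_1)=\tq_k(\n)-\sum_i\tq_{k-1}(\n+\e_i)$, and, for $m_1=0$ and $|\m|=N\ge1$, by
\begin{align}
N\tq_k(\m)={}&\sum_im_i(m_i-1+a_i)\tq_k(\m-\e_i)+\sum_{i,l}m_i(\theta P_{li}-a_i)\tq_{k-1}(\m-\e_i+\e_l)\notag\\
&-\Big[N(N-1+\theta)-\sum_im_i\sigma_i\Big]\tq_{k-1}(\m)\notag\\
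&+N\sum_l\big[\tq_{k-1}(\m+\e_l)-\sigma_l\tq_{k-2}(\m+\e_l)\big].\label{eq:recursion}
\end{align}
In particular, $\tq_0(\n)=\prod_i(a_i)_{n_i}$.
\end{theorem}

\begin{remark}[dependence on $\sigma_2,\dots,\sigma_d$]
For $\sigma_2=\dots=\sigma_d=0$ these are the coefficients of \cite{FJ}. Substitution in (b) shows that in general $\tq_1(\n)$ acquires the extra term $\tq_0(\n)\sum_in_i\sigma_i$. Moreover, if all unfit alleles have the same parameter $t$, then $q\sth$ is a function of $\sigma-t$. Hence $\tq_k(\n)$ is a polynomial in $t$, in which $t^k$ has coefficient $\tq_0(\n)(u)_k/k!$. So every order $k\ge1$ depends on the unfit parameters. This includes $d=2$, where the independence stated in \cite{FJ} holds for the expansion in powers of $1/(\sigma_1-\sigma_2)$.
\end{remark}

\subsection{An operator generating the coefficients}

Let $\cP_N$ be the space of polynomials on $\Sigma$ of degree at most $N$. Formal power series in $x_2,\dots,x_d$ are the same as series $f=\sum_{N\ge0}f_Ny^N$ with $f_N\in\cP_N$. We denote their space by $\cF$, and also write $[f]_N$ for $f_N$. The equation $\cN h=f-f_0$ has the solution
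\[
\cN^{-1}f=\int_0^y\frac{f(z,w)-f_0}{z(1-z)}\,dz=\sum_{N\ge1}\frac{f_1+\dots+f_N}{N}\,y^N\in\cF .
\]
By \eqref{eq:monomial}, $\cL_0$ preserves $\cF$, and hence so does $H=\cL_0\cN^{-1}$. From \eqref{eq:split},
\begin{equation}\label{eq:H}
Hf=\Big(\partial_y+\frac{a-1}{y}+\frac{1-\beta}{1-y}+s\Big)(f-f_0)+\cK\cN^{-1}f .
\end{equation}
We define
\begin{equation}\label{eq:def}
\br{f}_k=[H^kf]_0,\qquad \tq_k(\n)=\br{\x^{\n}}_{k+u}.
\end{equation}
The operator $H$ lowers powers of $y$ by at most one, so $\br f_k$ depends only on $f_0,\dots,f_k$.

To measure the iterates, write a polynomial on $\Sigma$ as $g=\sum_\alpha g_\alpha w^\alpha$ in the free coordinates $w_3,\dots,w_d$, and put $\|g\|_*=\sum_\alpha2^{|\alpha|}|g_\alpha|\ge\sup_\Sigma|g|$. Call $f\in\cF$ \emph{tame} if the degrees of the $f_N$ are bounded and $\|f_N\|_*$ grows at most polynomially. For integers $M\ge2$ and $1\le\nu\le M-1$, let
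\[
t_\nu=\frac\nu M,\qquad \tau_\nu=\frac1\nu+\frac1{M-\nu},\qquad\text{so that}\qquad
\frac1{t_\nu(1-t_\nu)}=M\tau_\nu,\qquad \sum_\nu\tau_\nu\le C\log M .
\]

\begin{lemma}\label{lem:growth}
Let $f$ be tame and $k=M-1-\nu$. Then, for all $N\ge0$,
\begin{equation}\label{eq:growth}
\|[H^kf]_N\|_*\le CM^C(M/e)^k\,t_\nu^{-N}.
\end{equation}
Consequently $\|[H^kf]_N\|_*\le C(k+N+1)^C(k+N)!/N!$ for all $k,N\ge0$.
\end{lemma}

\begin{proof}
Let $|f|_t=\sum_N\|f_N\|_*t^N$. This is a weighted $\ell^1$ norm, so operators can be estimated on the monomials $\phi=y^Nw^\alpha$ with $\ell=|\alpha|\le N$. As $H1=0$, we take $N\ge1$. Split $H\phi=H'\phi+H''\phi$, where $H''\phi$ collects the terms of degree $\ell+1$ in $w$, and $H'\phi$ those of degree at most $\ell$. Both operators preserve $\cF$.

The polynomials $Aw^\alpha$ and $Bw^\alpha$ have norm at most $C\ell^2\|w^\alpha\|_*$. Only the first-order part of $B$ raises the degree, and it contributes at most $C\ell\|w^\alpha\|_*$. Also $|\cN^{-1}\phi|_t\le|\phi|_t/(N(1-t))$. Therefore \eqref{eq:H} gives
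\[
|H'\phi|_t\le\Big[\frac Nt+\frac{C(1+\ell^2/N)}{t(1-t)}\Big]|\phi|_t,\qquad |H''\phi|_t\le\frac{C}{t(1-t)}|\phi|_t .
\]
With $z=N/(\nu+1)$, we have $|\phi|_{t_\nu}\le e^{-z}|\phi|_{t_{\nu+1}}$. Consider the operator norms from $|\cdot|_{t_{\nu+1}}$ to $|\cdot|_{t_\nu}$, on series of degree at most $\Lambda\ge1$ in $w$. The norm of $H''$ is at most $CM\tau_\nu$. That of $H'$ is at most $(M/e)e^{C\tau_\nu}\chi_\nu$, where, for some integer constant $C_1\ge1$,
\[
\chi_\nu=\sup_{N\ge1}\Big[ze^{1-z}+C_1\tau_\nu\frac{\min(N,\Lambda)^2}{N}\Big]\ge1 .
\]

We claim that $\prod_\nu\chi_\nu\le e^{C\Lambda}$. Let $j=\min(\nu,M-\nu)$, so that $1/j\le\tau_\nu\le2/j$. If $C_1\tau_\nu\Lambda\le1/2$, the bracket is at most $1$ for $z\le1/6$, and thus $\chi_\nu\le1+6C_1\tau_\nu^2\Lambda^2$. Such $\nu$ have $j\ge\Lambda$, so their product is at most $e^{C\Lambda}$. The other $\nu$ have $j<4C_1\Lambda$ and $\chi_\nu\le1+2C_1\Lambda/j$, so their product is at most $\binom{6C_1\Lambda}{2C_1\Lambda}^2$. This proves the claim.

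Now expand $(H'+H'')^k$, and lower the radius by one step for each factor, from $t_{M-1}$ to $t_\nu$. In a word with $\rho$ factors $H''$, all degrees are at most $\Lambda=C+\rho$. Summing over the positions of these factors gives
\[
|H^kf|_{t_\nu}\le M^C(M/e)^k\sum_{\rho\ge0}e^{C(1+\rho)}\frac{(C\log M)^\rho}{\rho!}\,|f|_{t_{M-1}} .
\]
Since $|f|_{t_{M-1}}\le CM^C$, this proves \eqref{eq:growth}. For the last statement take $\nu=\max(N,1)$ and use Stirling's formula.
\end{proof}

\subsection{Derivation of the expansion---proof of Theorem \ref{thm:expansion}}

Let $f$ be a polynomial and $K\ge1$. The iterates $H^kf$ are in general singular at $y=1$, so we truncate them before integrating. Let
\[
I_k=\sum_{N<K-k}\pi\big([H^kf]_Ny^N\big),\qquad 0\le k\le K,
\]
so that $I_K=0$. Fix $k<K$, put $\nu=K-k$, and let $h=\sum_{N<\nu}h_Ny^N$ be the truncation of $\cN^{-1}H^kf$. It is a polynomial in $\x$, and
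\[
\cN h=\sum_{1\le N<\nu}[H^kf]_Ny^N-(\nu-1)h_{\nu-1}y^\nu,\qquad
\cL_0h=\sum_{N<\nu-1}[H^{k+1}f]_Ny^N+\xi y^{\nu-1}+\xi'y^\nu .
\]
Here $\|\xi\|_*+\|\xi'\|_*\le CK^2\max_N\|h_N\|_*$, and Lemma \ref{lem:growth} gives $\max_N\|h_N\|_*\le CK^CK!/\nu!$. Stationarity means that $\pi(\cN h)=\sigma^{-1}\pi(\cL_0h)$. Hence, by Lemma \ref{lem:moments},
\[
\big|I_k-\br f_k-\sigma^{-1}I_{k+1}\big|\le CK^C\frac{K!}{\nu!}\big[\pi(y^\nu)+\sigma^{-1}\pi(y^{\nu-1})\big]\le CK^CK!\,\sigma^{k-K}.
\]
Multiply by $\sigma^{-k}$, sum over $k<K$, and use $|\pi(f)-I_0|\le C\pi(y^K)$. This gives
\[
\Big|\pi(f)-\sum_{k<K}\br f_k\sigma^{-k}\Big|\le CK^CK!\,\sigma^{-K}.
\]
For $f=\x^{\n}$ we have $\br f_k=0$ when $k<u$. Replacing $K$ by $K+u$ proves (a).

Now that the expansion is known to exist, it may be inserted in the identities $\pi(\cL\sth\x^{\m})=0$ and $q\sth(\n)=q\sth(\n+\e_1)+\sum_iq\sth(\n+\e_i)$. Using \eqref{eq:monomial} and comparing powers of $\sigma$, as in \cite{FJ}, gives the equations in (b). They determine the coefficients by induction on $k$ and then on $|\n|$. \qed

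\section{Coefficients of large order}\label{sect:large}

We next study $\br f_k$ as $k\to\infty$. By \eqref{eq:def}, this covers the coefficients of the sampling probabilities. As usual, $1/\Gamma$ vanishes at $0,-1,-2,\dots$. We say that \emph{$\beta$ is an integer} if all the $\beta_i$ are equal to one integer, which is then positive.

\begin{theorem}\label{thm:large}
Let $P$ be irreducible and $\sigma_2,\dots,\sigma_d\in\mathbb{R}$. Let $f$ be a polynomial in $\x$, and put $g(w)=f(0,w_2,\dots,w_d)-f(\e_1)$. Then the following hold as $k\to\infty$.

\textbf{(a) General formula.}
\[
\br f_k=(a)_k\left\{\E{g(W)\,e^{s(W)}\frac{k^{-\beta(W)}}{\Gamma(1-\beta(W))}}+\cO\big(k^{-\beta_*-\frac1{4d}}\big)\right\}.
\]

\textbf{(b) Integer case.} If $\beta$ is an integer, the expectation in (a) vanishes and
\[
\br f_k=\frac{(a)_k}{k^{\beta+1}}\left\{(-1)^{\beta-1}(\beta-1)!\;\E{e^{s(W)}Bg(W)}+\cO\big(k^{-\frac1{4d}}\big)\right\}.
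\]
\end{theorem}

Below, $\asymp$ means that the ratio of the two sides stays between positive constants.

\begin{corollary}\label{cor:order}
Suppose that all $a_i>0$ and that $\beta$ is not an integer. Let $\n\neq\boldsymbol0$ contain only fit or only unfit alleles. Then $\tq_k(\n)$ is eventually of one sign, and
\[
|\tq_k(\n)|\asymp\frac{k!\,k^{u+a-1-\beta_*}}{(\log k)^{\gamma}},\qquad
\gamma=\sum_{i:\beta_i>\beta_*}(a_i+n_i)+\ind{\beta_*\in\{1,2,\dots\}}.
\]
\end{corollary}

\begin{proof}
Here $g=-1$ or $g=\prod_iw_i^{n_i}$, and $(a)_{k+u}\asymp k!\,k^{u+a-1}$. If $\beta$ is constant, the claim is immediate. Otherwise, weight the law of $W$ by $|g|$, which changes its parameters to $a_i+n_i$. The variable $Z=\beta(W)-\beta_*$ is then comparable to a Beta variable with first parameter $\sum_{i:\beta_i>\beta_*}(a_i+n_i)$. For small $\epsilon$ and $0<Z\le\epsilon$, the factor $1/\Gamma(1-\beta_*-Z)$ has constant sign. It is of order $Z$ if $\beta_*$ is a positive integer, and of order $1$ if not. This region contributes a term of exact order $k^{-\beta_*}(\log k)^{-\gamma}$ to the expectation, and the rest is $\cO(k^{-\beta_*-\epsilon})$.
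\end{proof}

\begin{remark}[mixed samples]
If $\n=n_1\e_1+\m$ with $n_1,u\ge1$, then $g=0$. In this case $H\x^{\n}$ is again a polynomial and $\tq_k(\n)=\br{H\x^{\n}}_{k+u-1}$. By \eqref{eq:H}, Theorem \ref{thm:large} applies to it with
\[
g=\frac{(u-1)!\,(n_1-1)!}{(u+n_1-1)!}Bw^{\m}-\ind{n_1=1}\beta w^{\m}-\ind{u=1}\tq_0(\n).
\]
\end{remark}

We prove Theorem \ref{thm:large} by dividing the iterations of $H$ into three groups. A bounded number of first iterations produce the factor $1/\Gamma(1-\beta)$. In the middle iterations the operator $\cK$ is negligible, so that $w$ is only a parameter. The last iterations average over $w$. Throughout, we fix an integer $r\ge\max_i\beta_i$ and put
\[
R=r+1,\qquad b(w)=R-\beta(w)\ge1,\qquad b^*=R-\beta_*=\max_\Sigma b .
\]

\subsection{The first iterations}

For an integer $p$, let $\cG_p$ be the space of germs at $y=1$, off the cut $[1,\infty)$, that are finite sums of terms $x_1^{-p}(\log x_1)^j\psi(y)g(w)$. Here $j\ge0$, the function $\psi$ is holomorphic at $1$, and $g$ is a polynomial. By \eqref{eq:H}, each iterate of a polynomial has bounded degree in $w$ and is holomorphic for $y\in\mathbb{C}\setminus[1,\infty)$.

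\begin{lemma}\label{lem:first}
With $f$ and $g$ as in Theorem \ref{thm:large}, we have $H^kf\in(1-\beta)_k\,g\,x_1^{-k}+\cG_{k-1}$ for $k\ge1$. If $\beta$ is an integer and $k\ge\beta$, then
\[
H^{k+1}f\in(-1)^{\beta-1}(\beta-1)!\,(k-\beta)!\,(Bg)\,x_1^{-k}+\cG_{k-1}.
\]
\end{lemma}

\begin{proof}
Let $\cQ=\partial_y+(1-\beta)/x_1$, so that $\cQ x_1^{-p}=(p+1-\beta)x_1^{-p-1}$. For a germ $\phi$, put
\[
H_1\phi=\cQ\phi+\Big(\frac{a-1}y+s\Big)\phi+\cK\int\frac{\phi}{yx_1}\,dy,
\]
with any fixed linear choice of antiderivative. For an iterate $\phi$ of $f$, the germs $H\phi$ and $H_1(\phi-\phi_0)$ differ by a holomorphic germ. For $p\ge0$, termwise integration shows that $H_1-\cQ$ maps $\cG_p$ into $\cG_p$. In particular $H_1\cG_p\subset\cG_{p+1}$ for $p\ge-1$. Since $f-f_0$ is holomorphic and equals $g$ at $y=1$, we get $Hf\in(1-\beta)g/x_1+\cG_0$. The first statement follows by induction.

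Now let $\beta$ be an integer, and let $\cM$ consist of the meromorphic germs with a pole of order at most $\beta-1$. As $\cQ x_1^{1-\beta}=0$, we have $\cQ\cM\subset\cM$ and $H_1\cM\subset\cM+\cG_0$. The antiderivative of $(f-f_0)/(yx_1)$ is $-g\log x_1$ plus a holomorphic germ. Hence $Hf\in\cM-(Bg)\log x_1+\cG_{-1}$, and by induction
\[
H^{k+1}f\in\cM+(Bg)\,\cQ^k(-\log x_1)+\cG_{k-1},\qquad k\ge0 .
\]
For $k\ge\beta$ we have $\cM\subset\cG_{k-1}$ and
\[
\cQ^k(-\log x_1)=\frac{d}{dp}\Big[(p+1-\beta)_k\,x_1^{-p-k}\Big]_{p=0}=(-1)^{\beta-1}(\beta-1)!\,(k-\beta)!\,x_1^{-k}.\qedhere
\]
\end{proof}

A function holomorphic in $\mathbb{C}\setminus[1,\infty)$ that is $\cO(|1-y|^{-1/2})$ as $y\to1$ has Taylor coefficients $\cO(N^{-1/2})$ \cite{FO}. Suppose that an iterate $\varphi$ of a polynomial lies in $hx_1^{-R}+\cG_{R-1}$, for a polynomial $h(w)$. Then $x_1^r\varphi-h/x_1\in\cG_0$, and so
\begin{equation}\label{eq:transfer}
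\|[x_1^r\varphi]_N-h\|_*\le C(N+1)^{-1/2}.
\end{equation}
In particular, $\varphi$ is tame.

\subsection{The middle iterations}

For use in Section \ref{sect:indirect}, we keep track of vanishing on some faces of $\Sigma$. Fix $I\subset\{2,\dots,d\}$; for Theorem \ref{thm:large} only $I=\emptyset$ is needed. Let $J=16d^2$ and $\omega_0=\prod_{i\in I}w_i^J$. We consider a tame $\varphi$ and a polynomial $h$ such that, on $\Sigma$,
\begin{equation}\label{eq:hyp}
|h|\le C\omega_0,\qquad |[x_1^r\varphi]_N-h|\le C(N+1)^{-1/2}\omega_0 .
\end{equation}
Let $M$ be a large integer, and put
\[
\nu_0=\lceil M^{1/(2d)}\rceil,\qquad \eta=\nu_0^{-1/8},\qquad \vartheta=\nu_0^{-1/2},\qquad L=\lceil\log^2M\rceil,\qquad \lambda=L^4\eta^{-2}.
\]
We use the weight $\omega=\prod_{i\in I}(w_i+\eta)^J$ and the norms
\[
\|g\|_\omega=\sup_\Sigma|g|/\omega,\qquad \|g\|=\|g\|_\omega+2^{-L/2}\|g\|_* .
\]
Note that $2^{-L/2}$ decays faster than any power of $M$, that $M^{-C}\le\omega\le C$, and that
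\begin{equation}\label{eq:slow}
\omega(w')\le\omega(w)(1+|w'-w|/\eta)^{Jd}.
\end{equation}
The Bernstein coefficients of $g\in\cP_N$ are defined by $g=\sum_{|\m|=N}\bc_{\m}(g)\binom N{\m}w^{\m}$. Those of a monomial lie in $[0,1]$, so $|\bc_{\m}(g)|\le\sum_\alpha|g_\alpha|$.

\begin{lemma}\label{lem:markov}
For large $M$ and every polynomial $g$, we have $\|Ag\|_\omega+\|Bg\|_\omega\le C\lambda\|g\|$. If $g\in\cP_N$ and $|\m|=N\ge\nu_0/2$, then
$|\bc_{\m}(g)-g(\m/N)|\le\vartheta\,\omega(\m/N)\|g\|$.
\end{lemma}

\begin{proof}
Consider the part of $g$ of degree greater than $L$. Its values, its derivatives up to order two and its Bernstein coefficients are at most $L^22^{-L}\|g\|_*$, which is negligible in both statements. So we may assume $g\in\cP_L$.

Markov's inequality on a convex body bounds the gradient of a polynomial of degree $L$ by $4L^2$ times its supremum, divided by the width of the body \cite{Wi}. Apply it on $w+\eta(\Sigma-w)$. By \eqref{eq:slow}, the derivatives of $g$ at $w$ up to order two are at most $C\lambda\omega(w)\|g\|_\omega$. This proves the first statement.

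Let $\cB g(w)=\E{g(\xi)}$, where $N\xi$ is multinomial with parameters $N$ and $w$. The operator $\cB$ preserves $\cP_L$. We have $\E{\xi}=w$, $\E{|\xi-w|^p}=\cO(N^{-p/2})$ for each $p$, and $\eta\ge N^{-1/2}$. Taylor's formula and \eqref{eq:slow} thus give $\|\cB g-g\|_\omega\le C\lambda N^{-1}\|g\|_\omega$. Since $\lambda/N=o(\vartheta)$, the operator $\cB$ is invertible on $\cP_L$ and $\|\cB^{-1}g-g\|_\omega=o(\vartheta)\|g\|_\omega$. Finally, $\bc_{\m}(g)=(\cB^{-1}g)(\m/N)$.
\end{proof}

\begin{proposition}\label{prop:middle}
Assume \eqref{eq:hyp}. For $0\le j\le\nu_0$, let
\[
g_j=\frac{(a)_{\nu_0-j}}{(a)_{M-1}}\,[H^{M-1-\nu_0}\varphi]_{\nu_0-j},\qquad \Psi=\frac{h\,e^sM^b}{\Gamma(b+1)} .
\]
Then, for large $M$, we have $\|g_j\|\le CM^{b^*}(C/M)^j$ for all $j$. For $j\le d$ we also have $\|M^jg_j-\Psi\|_\omega\le C\vartheta M^{b^*}$.
\end{proposition}

\begin{proof}
\emph{Step 1: a solvable comparison operator.} On series in $y$, define
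\[
[\cT_0F]_N=(N+a)F_{N+1}+b\sum_{j\le N}F_j+sF_N,\qquad [\cD F]_N=(N+a)F_{N+1}.
\]
Let $V=x_1^{-b}e^{sy}$ and $\cT=V^{-1}\cD V$. These operators act pointwise in $w$. Since $\cD F=\partial_yF+(a-1)(F-F_0)/y$, we have
\begin{equation}\label{eq:T}
[(\cT-\cT_0)F]_N=-(a-1)F_0\,[V^{-1}]_{N+1}.
\end{equation}
Let $\hat H=x_1^rHx_1^{-r}$ and $G=x_1^r\cN^{-1}(x_1^{-r}F)$. By \eqref{eq:H},
\begin{equation}\label{eq:Hhat}
[(\hat H-\cT_0)F]_N=-F_0\,[\cT_0x_1^r]_N+AG_{N+1}+(B-A)G_N .
\end{equation}
The coefficients of $V^{-1}$ and of $\cT_0x_1^r$ are bounded, uniformly on $\Sigma$. Moreover, $G_0=0$ and $NG_N=(N-1-r)G_{N-1}+[F-F_0x_1^r]_N$. As $|N-1-r|\le N-1$ for $N>r$, it follows that
\begin{equation}\label{eq:G}
\|G_N\|\le\frac{C}{N+1}\sum_{j\le N}\|F_j\| .
\end{equation}

\emph{Step 2: a single iteration.} Let $\nu_0\le\nu\le M-2$, and put
\[
\zeta_N=\min\Big(1,\frac1{(N+1)(1-t_\nu)}\Big),\qquad
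\mu_\nu=\frac Me\exp\Big\{\frac{a-\frac12}{\nu}+\frac{b^*}{M-\nu}+C_2\Big(\frac1M+\tau_\nu^2+\frac{\tau_\nu}{\log M}\Big)\Big\}.
\]
We claim that, for a large enough constant $C_2$ and at each point $w$,
\begin{equation}\label{eq:step}
|Z_N|\le t_{\nu+1}^{-N},\quad |Y_N|\le\frac{M\zeta_N}{\log M}\,t_\nu^{-N}\ \text{ for all }N
\quad\Longrightarrow\quad |[\cT_0Z]_N+Y_N|\le\mu_\nu t_\nu^{-N}\ \text{ for all }N.
\end{equation}
Indeed, by the definition of $\cT_0$,
\[
t_\nu^N|[\cT_0Z]_N|\le M\Big(\frac\nu{\nu+1}\Big)^N\Big(\frac N{\nu+1}+c\Big),\qquad c=\frac a{\nu+1}+\frac{b^*}{M-\nu-1}+\frac{\max_\Sigma|s|}M\le C\tau_\nu .
\]
Put $z=N\log(1+1/\nu)$ and $\rho=(\nu+1)\log(1+1/\nu)=1+1/(2\nu)+\cO(\nu^{-2})$. The bound above equals
\[
\frac M\rho e^{-z}(z+\rho c)\le\frac M\rho e^{\rho c-1}
=\frac Me\exp\Big\{\frac{a-\frac12}\nu+\frac{b^*}{M-\nu}+\cO\Big(\frac1M+\tau_\nu^2\Big)\Big\}.
\]
For $N\ge\nu/6$ we have $\zeta_N\le6\tau_\nu$, and \eqref{eq:step} follows. For $N<\nu/6$ we use instead
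\[
t_\nu^N|[\cT_0Z]_N+Y_N|\le M\Big(\frac16+c+\frac1{\log M}\Big)\le M\Big(\frac14+C\tau_\nu\Big).
\]
Because $1/4<1/e$, this is at most $(M/e)(1-\tau_\nu+C_2\tau_\nu^2)\le\mu_\nu$ when $C_2$ is large.

\emph{Step 3: induction.} Let $F^{M-1}=U^{M-1}=x_1^r\varphi$, and define $F^\nu=\hat HF^{\nu+1}$ and $U^\nu=\cT U^{\nu+1}$. By \eqref{eq:hyp}, there is a constant $\Phi_{M-1}$, independent of $M$, with $\|F^{M-1}_N\|_\omega\le\Phi_{M-1}$ for all $N$. Put $\Phi_\nu=\mu_\nu\Phi_{\nu+1}$. The terms multiplying $C_2$ have a bounded sum, so
\begin{equation}\label{eq:Phi}
\Phi_\nu\asymp(M/e)^{M-1-\nu}(M/\nu)^{a-1/2}(M-\nu)^{b^*}.
\end{equation}
We show, by downward induction on $\nu\ge\nu_0$, that for all $N$
\begin{equation}\label{eq:induction}
\|U^\nu_N\|_\omega\le\Phi_\nu t_\nu^{-N},\qquad \|F^\nu_N-U^\nu_N\|_\omega\le\vartheta\,\Phi_\nu t_\nu^{-N},\qquad \|F^\nu_N\|\le3\Phi_\nu t_\nu^{-N}.
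\end{equation}
The third inequality follows from the first two, since \eqref{eq:growth} and \eqref{eq:Phi} give $\|F^\nu_N\|_*\le M^C\Phi_\nu t_\nu^{-N}$. The case $\nu=M-1$ is then clear.

Assume \eqref{eq:induction} for $\nu+1$. We use the elementary bounds
\[
\frac1{N+1}\sum_{j\le N+1}t_{\nu+1}^{-j}\le C\zeta_Nt_\nu^{-N-1},\qquad 1\le\zeta_Nt_\nu^{-N-1}.
\]
Together with \eqref{eq:T}, \eqref{eq:Hhat}, \eqref{eq:G} and Lemma \ref{lem:markov}, they give
\[
\|[(\hat H-\cT_0)F^{\nu+1}]_N\|_\omega+\|[(\cT-\cT_0)U^{\nu+1}]_N\|_\omega\le\frac{C\lambda}{\nu}\,\Phi_{\nu+1}M\zeta_Nt_\nu^{-N}.
\]
For large $M$ we have $C\lambda/\nu\le CL^4\nu_0^{-3/4}\le\vartheta/\log M$. Now
\begin{align*}
U^\nu&=\cT_0U^{\nu+1}+(\cT-\cT_0)U^{\nu+1},\\
F^\nu-U^\nu&=\cT_0(F^{\nu+1}-U^{\nu+1})+(\hat H-\cT_0)F^{\nu+1}-(\cT-\cT_0)U^{\nu+1}.
\end{align*}
Divide the first line by $\omega\Phi_{\nu+1}$ and the second by $\vartheta\omega\Phi_{\nu+1}$, and apply \eqref{eq:step}. This proves \eqref{eq:induction} for $\nu$.

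\emph{Step 4: evaluation.} Take $\nu=\nu_0$, $k=M-1-\nu$ and $N=\nu-j$. Then $H^k\varphi=x_1^{-r}F^\nu$ and $VU^\nu=\cD^k(Vx_1^r\varphi)$. The series $x_1^{-r}$ and $V$ have constant term $1$ and polynomially bounded coefficients, and $t_\nu\le\vartheta$. Hence \eqref{eq:induction} gives
\[
\|[H^k\varphi]_N\|\le C\Phi_\nu t_\nu^{-N},\qquad
\big\|[H^k\varphi]_N-(N+a)_k[Vx_1^r\varphi]_{N+k}\big\|_\omega\le C\vartheta\,\Phi_\nu t_\nu^{-N}.
\]
By \eqref{eq:Phi}, Stirling's formula and $(N+a)_j\ge(\nu/C)^j$,
\[
(a)_N\Phi_\nu t_\nu^{-N}\le C(a)_{M-1}M^{b^*}(C/M)^j .
\]
This proves the bound on $\|g_j\|$. Uniformly on $\Sigma$, we have $V_p=\cO((p+1)^{b-1})$ and $[V/x_1]_p=e^sp^b(1+\cO(1/p))/\Gamma(b+1)$. For $j\le d$, assumption \eqref{eq:hyp} therefore gives
\[
[Vx_1^r\varphi]_{M-1-j}=\Psi+\cO(M^{b^*-1/2}\omega_0).
\]
Since $(a)_N(N+a)_k=(a)_{M-1}M^{-j}(1+\cO(1/M))$, the second bound follows.
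\end{proof}

\subsection{The last iterations}\label{sect:last}

For $|\m|=N$, let $p_j(\m)=\binom N{\m}\tq_j(\m)/(a)_N$. Then $p_0(\m)=\binom N{\m}\E{W^{\m}}$. For $N\ge1$, recursion \eqref{eq:recursion} becomes
\begin{align}
p_j(\m)={}&\sum_i\frac{m_i-1+a_i}{N-1+a}\,p_j(\m-\e_i)+\sum_{i\ne l}\frac{m_l+1}N(\theta P_{li}-a_i)\,p_{j-1}(\m-\e_i+\e_l)\notag\\
&+\cO(N)p_{j-1}(\m)+\sum_l\big[\cO(N)p_{j-1}(\m+\e_l)+\cO(N)p_{j-2}(\m+\e_l)\big],\label{eq:urn}
\end{align}
where each $\cO(N)$ is a coefficient bounded by $CN$. The first sum is one step of a P\'olya urn, which moves from $\m$ to $\m+\e_i$ with probability $(m_i+a_i)/(|\m|+a)$. It does not increase the $\ell^1$ norm.

Let $\Theta_j$ be the maximum of $\sum_{|\m|=N}|p_j(\m)|$ over $N\le\nu_0-j$, and let $\Theta_{-1}=0$. Then $\Theta_0=1$, and summing \eqref{eq:urn} over the levels gives $\Theta_j\le C\nu_0^2(\Theta_{j-1}+\Theta_{j-2})$ for $j\ge1$. Hence
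\begin{equation}\label{eq:mass}
\Theta_j\le(C\nu_0^2)^j .
\end{equation}

Assume \eqref{eq:hyp}. We have $\br\varphi_{M-1}=\br{H^{M-1-\nu_0}\varphi}_{\nu_0}$. Expanding the argument in the monomials $\x^{\m}$ gives the exact identity
\begin{equation}\label{eq:S}
\frac{\br\varphi_{M-1}}{(a)_{M-1}}=\sum_{j=0}^{\nu_0}S_j,\qquad S_j=\sum_{|\m|=\nu_0-j}p_j(\m)\,\bc_{\m}(g_j).
\end{equation}
For $j\le\nu_0/2$, Lemma \ref{lem:markov} gives $|\bc_{\m}(g_j)|\le C\|g_j\|$. For larger $j$, we have $|\bc_{\m}(g_j)|\le2^{L/2}\|g_j\|\le2^j\|g_j\|$. By Proposition \ref{prop:middle} and \eqref{eq:mass},
\begin{equation}\label{eq:Sbound}
|S_j|\le CM^{b^*}(C\nu_0^2/M)^j .
\end{equation}

\subsubsection*{Derivation of the large-order formulas---proof of Theorem \ref{thm:large}}

Take $I=\emptyset$, so that $\omega=1$ and \eqref{eq:transfer} implies \eqref{eq:hyp}. We have $S_0=\E{g_0(W)}$ and $\nu_0^2/M=\cO(\vartheta)$. Proposition \ref{prop:middle}, \eqref{eq:S} and \eqref{eq:Sbound} give
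\[
\br\varphi_{M-1}=(a)_{M-1}M^R\left\{\E{\frac{h(W)\,e^{s(W)}M^{-\beta(W)}}{\Gamma(R+1-\beta(W))}}+\cO\big(M^{-\beta_*-\frac1{4d}}\big)\right\}.
\]
For (a), take $\varphi=H^Rf$ and $k=M-1+R$. Lemma \ref{lem:first} gives $h=(1-\beta)_R\,g$, and $(1-\beta)_R/\Gamma(R+1-\beta)=1/\Gamma(1-\beta)$. For (b), take $\varphi=H^{R+1}f$ and $k=M+R$, so that $h=(-1)^{\beta-1}(\beta-1)!\,(R-\beta)!\,Bg$. In both cases $(a)_{M-1}=(a)_k\,k^{M-1-k}(1+\cO(1/k))$, and replacing $M$ by $k$ in the remaining factors changes only the error term. \qed

\section{Convergence and divergence}\label{sect:convergence}

The generator is determined by the off-diagonal entries of $\theta P$ and the selection parameters. We therefore call mutation \emph{parent independent} if there are $Q_1,\dots,Q_d$ such that every off-diagonal entry in column $j$ of $P$ equals $Q_j$. This always holds when $d=2$.

\begin{theorem}\label{thm:dichotomy}
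Let $P$ be irreducible and $\sigma_2,\dots,\sigma_d\in\mathbb{R}$.

\textbf{(a) Convergence.} Suppose that mutation is parent independent and $\theta Q_1$ is an integer. Then, for each $\n$, the series $\sum_k\tq_k(\n)\sigma^{-k}$ converges for large $\sigma$. For $\n=\e_1$, its sum differs from $q\sth(\e_1)$ by a quantity of exact order $\sigma^{a-\theta Q_1}e^{-\sigma}$.

\textbf{(b) Divergence.} In every other case, there are $\n$ and $C$ such that $|\tq_k(\n)|\ge k!\,k^{-C}$ for infinitely many $k$. The corresponding series diverges for every $\sigma$.
\end{theorem}

Part (a) is proved in Section \ref{sect:PIM}. For (b), it suffices to find a polynomial $f$ such that
\begin{equation}\label{eq:goal}
|\br f_k|\ge k!\,k^{-C}\quad\text{for all large }k,
\end{equation}
because one of its monomials then has the required property. If all $a_i>0$ and $\beta$ is not an integer, Corollary \ref{cor:order} provides $f$. The two remaining cases are treated in Sections \ref{sect:integer} and \ref{sect:indirect}.

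\begin{remark}[optimality of the remainder bound]
Consecutive remainders differ by $\tq_K(\n)\sigma^{-K}$. In case (b), the right-hand side of \eqref{eq:remainder} can therefore be improved by at most a power of $K$. In the setting of Corollary \ref{cor:order} more is true: for large $K\le\sigma/4$, the remainder is at most a constant times the modulus of the first omitted term. To see this, apply \eqref{eq:remainder} with $2K$ terms, and use $k!\,\sigma^{-k}\le2^{K-k}K!\,\sigma^{-K}$ for $K\le k\le2K$.
\end{remark}

\subsection{Parent-independent mutation}\label{sect:PIM}

Under PIM, the stationary density is proportional to $\prod_{j=1}^de^{\sigma_jx_j}x_j^{\theta Q_j-1}$ \cite{Wr}. Here $\beta=\theta Q_1$, and $q\sth(\n)=Z_{\n}/Z_{\boldsymbol0}$ with
\[
Z_{\n}=\int_0^1e^{-\sigma y}y^{u+a-1}\psi_{\n}(y)\,dy,\qquad \psi_{\n}(y)=(1-y)^{n_1+\beta-1}\,\mathbb{E}\Big[e^{ys(W)}\prod_iW_i^{n_i}\Big].
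\]
If $\beta$ is an integer, then $\psi_{\n}$ is entire and its $j$th Taylor coefficient is $\cO(C^j/j!)$. Let $Z^\infty_{\n}$ be the same integral over $(0,\infty)$. For large $\sigma$, termwise integration shows that $\sigma^{u+a}Z_{\n}^\infty$ is a convergent power series in $1/\sigma$. Its constant term is $\Gamma(a)$ when $u=0$.

The difference $T_{\n}=Z^\infty_{\n}-Z_{\n}$ satisfies $|T_{\n}|\asymp\sigma^{-n_1-\beta}e^{-\sigma}$. By uniqueness of asymptotic expansions, $\sum_k\tq_k(\n)\sigma^{-k}$ is the convergent series of $\sigma^uZ^\infty_{\n}/Z^\infty_{\boldsymbol0}$. Finally,
\[
\frac{Z_{\e_1}}{Z_{\boldsymbol0}}-\frac{Z^\infty_{\e_1}}{Z^\infty_{\boldsymbol0}}
=\frac{Z^\infty_{\e_1}T_{\boldsymbol0}-Z^\infty_{\boldsymbol0}T_{\e_1}}{Z_{\boldsymbol0}Z^\infty_{\boldsymbol0}}\sim\frac{T_{\boldsymbol0}}{Z_{\boldsymbol0}},
\]
which has exact order $\sigma^{a-\beta}e^{-\sigma}$. This proves Theorem \ref{thm:dichotomy}(a).

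\subsection{Parent-dependent mutation with integer $\beta$}\label{sect:integer}

Suppose that $\beta$ is an integer and that mutation is not parent independent. We find a polynomial $g$ with $\E{e^{s(W)}Bg(W)}\ne0$. By Theorem \ref{thm:large}(b), the polynomial $f=y^{1+\deg g}g$ then satisfies \eqref{eq:goal}.

Suppose first that some $a_i$ vanishes. By irreducibility, there are $i,l$ with $a_i=0$, $a_l>0$ and $P_{li}>0$. Take $g=w_i$. Since $W_i=0$, we have $Bg(W)\ge\theta P_{li}W_l>0$ almost surely.

Suppose now that all $a_i>0$. There are $l\ne i$ with $\theta P_{li}\ne a_i$, and we fix such an $i$. Write
\[
B=A+\sum_lw_l(\sigma_l-s)\partial_l+v\cdot\nabla,
\]
where $v$ is an affine vector field parallel to $\Sigma$. On the face $w_i=0$, its $i$th component is $v_i=\sum_{l\ne i}(\theta P_{li}-a_i)w_l$, which is not identically zero. The first two terms form twice a PIM generator on $\Sigma$, whose stationary law is that of $W$ weighted by $e^s$. Hence
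\[
\E{e^{s(W)}Bg(W)}=\E{e^{s(W)}(v\cdot\nabla g)(W)}.
\]
For $g=v_ie^{-tw_i}$ we have $v\cdot\nabla g=(-tv_i^2+\cO(1))e^{-tw_i}$. Let $W'$ be the point of the face $w_i=0$ with coordinates $W_l/(1-W_i)$, $l\ne i$. It is independent of $W_i$ and has full support in that face. Therefore
\[
\lim_{t\to\infty}\frac{\E{e^{s(W)}(v\cdot\nabla g)(W)}}{t\,\E{e^{-tW_i}}}=-\E{e^{s(W')}v_i(W')^2}<0 .
\]
Fixing a large $t$ and approximating $g$ by a polynomial in $C^1(\Sigma)$ completes this case.

\begin{remark}
Divergence need not affect every sample. If $\beta$ is an integer and $\sigma_2=\dots=\sigma_d$, the frequency of the fit allele is itself a two-allele WF diffusion. The series for $\n=n_1\e_1$ then converges by Theorem \ref{thm:dichotomy}(a).
\end{remark}

\subsection{Alleles that do not arise directly from the fit allele}\label{sect:indirect}

It remains to treat the case where $\beta$ is not an integer and $I=\{i:a_i=0\}$ is not empty. Now $W$ lives on a face of $\Sigma$, and the main term of Theorem \ref{thm:large}(a) may be smaller than the error. We choose $f$ so that the dominant term in \eqref{eq:S} is $S_D$, where $D=|I|\le d-2$.

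Let $\kappa(\m)$ be the number of $i\in I$ with $m_i>0$, and let $\Pi(\m)$ be the product of these $m_i$.

\begin{lemma}\label{lem:indirect}
We have $p_j(\m)=0$ for $j<\kappa(\m)$, and $p(\m):=p_{\kappa(\m)}(\m)\ge0$. Moreover, for every non-empty open set $\mathcal U$ in the interior of $\Sigma$,
\[
\sum_{|\m|=N,\ \kappa(\m)=D}p(\m)\frac{\Pi(\m)}{N^D}=\cO(\log^DN),\qquad
\liminf_{N\to\infty}\sum_{|\m|=N,\ \m/N\in\mathcal U}p(\m)>0 .
\]
\end{lemma}

\begin{proof}
In \eqref{eq:urn}, an urn step of positive probability preserves $\kappa$. The arguments in the second sum have $\kappa$ at least $\kappa(\m)-1$, and those in the second line have $\kappa$ at least $\kappa(\m)$. The first claim follows by induction on $j$ and $N$.

For $j=\kappa(\m)$, only the urn step survives, together with those terms of the second sum for which $\m'=\m-\e_i+\e_l$ has $\kappa(\m')=\kappa(\m)-1$. These terms have $i\in I$ and $m'_i=0$, so they equal $\theta P_{li}(m_l'/N)p(\m')$. We call them mutation steps. All the coefficients are now non-negative, and thus $p\ge0$.

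Let $E_j(N)$ be the sum of $p(\m)\Pi(\m)/(N+a)_j$ over $|\m|=N$ and $\kappa(\m)=j$. An urn step from level $N-1$ multiplies the mean of $\Pi$ by $1+j/(N-1+a)=(N+a)_j/(N-1+a)_j$. A mutation step does not increase $\Pi$, and the mutation steps out of a configuration have total weight at most $\theta$. Hence, for $j\ge1$,
\[
E_j(N)\le E_j(N-1)+\frac\theta NE_{j-1}(N),\qquad E_j(0)=0,\qquad E_0(N)=1 .
\]
This gives $E_D(N)=\cO(\log^DN)$.

Finally, urn steps from $\boldsymbol0$ reach a configuration containing all the unfit alleles outside $I$. While some unfit allele is absent, irreducibility provides a present $l$ and an absent $i$ with $P_{li}>0$. An urn step adding $l$, followed by a mutation step, then introduces $i$ without losing any allele. So some $\m^0$ contains all the unfit alleles and has $p(\m^0)>0$. At higher levels, $p$ dominates $p(\m^0)$ times the law of the urn started from $\m^0$. The proportions in that urn converge to a Dirichlet vector with positive parameters $m_i^0+a_i$ \cite{BM}, which lies in $\mathcal U$ with positive probability.
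\end{proof}

\subsubsection*{Derivation of the lower bound---end of the proof of Theorem \ref{thm:dichotomy}(b)}

Take
\[
g=(1-\beta)_R\prod_{i\in I}w_i^{J+2R},\qquad f=y^{\deg g}g,\qquad \varphi=H^Rf .
\]
By Lemma \ref{lem:first}, \eqref{eq:transfer} holds with $h=(1-\beta)_R^2\prod_{i\in I}w_i^{J+2R}$. This polynomial is non-negative on $\Sigma$. Since $\beta$ is not an integer, it is positive on a dense open subset.

Each application of $H$ lowers the power of $w_i$ dividing all the coefficients by at most two. The polynomials $[x_1^r\varphi]_N-h$ are therefore divisible by $\omega_0$. Their degrees are bounded, so \eqref{eq:transfer} and the equivalence of norms in finite dimension give \eqref{eq:hyp}.

For $j\le D$ and $|\m|=N=\nu_0-j$, Proposition \ref{prop:middle} and Lemma \ref{lem:markov} yield
\[
\bc_{\m}(g_j)=M^{-j}\big[\Psi(\m/N)+\cO\big(\vartheta M^{b^*}\omega(\m/N)\big)\big],\qquad 0\le\Psi\le CM^{b^*}\omega .
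\]
Call $\m$ \emph{central} if $m_i>\eta N$ for all $i\in I$. If $\m$ is not central, then $\omega(\m/N)\le C\eta^J\le CM^{-d}$. By \eqref{eq:mass}, such configurations contribute $\cO(M^{b^*-d})$ to $S_0+\dots+S_D$. A central $\m$ has $\kappa(\m)=D$ and $\omega(\m/N)\le C\,\Pi(\m)/N^D$. By Lemma \ref{lem:indirect}, it contributes nothing to $S_j$ for $j<D$. By \eqref{eq:Sbound},
\[
\sum_{j>D}|S_j|\le CM^{b^*-D}\,\nu_0^{2D+2}/M=\cO(M^{b^*-D-1/d}).
\]
Using the first estimate of Lemma \ref{lem:indirect} and $\vartheta\le M^{-1/(4d)}$, we obtain, with $N=\nu_0-D$,
\[
\frac{\br\varphi_{M-1}}{(a)_{M-1}}=M^{-D}\sum_{|\m|=N,\ \m\text{ central}}p(\m)\Psi(\m/N)+\cO\big(M^{b^*-D-\frac1{4d}}\log^DM\big).
\]
All terms of the sum are non-negative. Choose a non-empty open set $\mathcal U$, whose closure lies in the interior of $\Sigma$, such that $h>0$ and $\beta\le\beta_*+1/(5d)$ on that closure. For large $M$, every $\m$ with $\m/N\in\mathcal U$ is central. By the second estimate of Lemma \ref{lem:indirect}, the main term is at least $C^{-1}M^{b^*-D-1/(5d)}$, which dominates the error. Since $\br f_{M-1+R}=\br\varphi_{M-1}$, this proves \eqref{eq:goal}. \qed

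\end{document}
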